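# Sharp stability of the quantum Young inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the quantum Young inequality and the entropic convolution inequality on irreducible subfactors by a remainder that is quadratic in the distance to the extremizers. The remainder is independent of the index for Kac algebras, group–subgroup subfactors and unitary fusion categories. For a general subfactor of index $\delta^2$ it must be truncated at order $1/\delta$, and we show that this order is optimal for Young's inequality. We also prove the sharp reverse Young inequality conjectured by Huang, Liu and Wu, with a remainder. Finally, we obtain an obstruction to unitary categorification that does not follow from complete positivity of the comultiplication.

## 1. Introduction

Let $\mathscr P$ be an irreducible subfactor planar algebra of index $\delta^2$, and let $\mathcal A=\mathscr P_{2,+}$. The case of $\mathscr P_{2,-}$ follows by passing to the dual. Let $\operatorname{Tr}$ be the unnormalized Markov trace, and put $x\star y=\delta\,x*y$, so that $\operatorname{Tr}(x\star y)=\operatorname{Tr}x\operatorname{Tr}y$. A *density* is a positive element $a$ of trace one. Its entropy is $H(a)=-\operatorname{Tr}(a\log a)$.

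### Previous results

Jiang, Liu and Wu [JLW16] proved
$$\|x\star y\|_r\le\|x\|_p\|y\|_q,\qquad \tfrac1p+\tfrac1q=1+\tfrac1r,\quad 1\le p,q,r\le\infty. \tag{1.1}$$
Huang, Liu and Wu [HLW] extended (1.1) to Frobenius von Neumann (FN) algebras and deduced
$$H(a\star b)\ge\alpha H(a)+(1-\alpha)H(b).$$
For exponents at most one they proved a reverse of (1.1) on subfactors with constant $\delta^{2-2/r}$. They conjectured that the constant is $1$ [HLW, Conjecture 3.1].

The equality cases are known [JLW19]. For $1<p,q,r<\infty$, nonzero $x,y$ give equality in (1.1) if and only if they give equality for all exponents. This happens exactly when $x,y$ are bi-shifts of biprojections with matching Fourier supports. Each is then a multiple of a partial isometry whose support has the trace of a biprojection. See [WY] for recent equality results on locally compact quantum groups.

Near-extremizers have been studied on groups [Fou, ET, CC], and the entropic analogue on abelian groups [GMT]. I know of no quantitative stability theorem for subfactors or fusion categories.

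The categorification criterion of [HLW] was strengthened in [HLPW] to the *primary criteria*, which are equivalent to complete positivity of the comultiplication.

### New results

Define
$$\nu=\min\{\operatorname{Tr}(f)/\delta:\ f\in\mathscr P_{3,+}\text{ a nonzero projection}\}.$$
The traces of the minimal projections of $\mathscr P_{3,+}$ are the dimensions of the vertices at depths $1$ and $3$ of the principal graph. Hence $1/\delta\le\nu\le1$. Moreover **$\nu=1$** in the following cases:

- finite-dimensional Kac algebras, where there is only one odd vertex;
- group–subgroup subfactors, where the odd vertices have dimensions $\delta\dim\pi$;
- quantum doubles of unitary fusion categories, where the odd vertices have dimensions $\delta d_i$, with $d_i$ the dimensions of the simple objects.

Let $\mathcal E$ be the set of pairs $(u,v)$ with $\|u\|_2=\|v\|_2=1$ that give equality in (1.1) for all exponents. Put
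$$D(\xi,\eta)^2=\min_{(u,v)\in\mathcal E}\big(\|\xi-u\|_2^2+\|\eta-v\|_2^2\big),\qquad \Gamma(\xi,\eta)=\min\{\nu,\,D(\xi,\eta)^2\}.$$
For $x=U|x|\ne0$, let $x_{[p]}=U|x|^{p/2}/\|x\|_p^{p/2}$. This is a unit vector in $L^2$.

**Theorem 1.** There is an absolute constant $c>0$ with the following property. For every $\mathscr P$, all $1<p,q,r<\infty$ as in (1.1), and all nonzero $x,y\in\mathcal A$,
$$\|x\star y\|_r\le\Big(1-c\,\theta\,\Gamma(x_{[p]},y_{[q]})\Big)\|x\|_p\|y\|_q,\qquad \theta=\min\{1-\tfrac1p,\,1-\tfrac1q,\,\tfrac1r\}.$$

Since $D^2\le4$ on unit vectors, one may replace $\Gamma$ by $D^2/4$ when $\nu=1$.

**Theorem 2.**

(a) Whenever $\delta>1$, the exponent $2$ of $D$ in Theorem 1 cannot be lowered.

(b) For each $\delta\ge3$ there are a planar algebra $\mathscr P$ of index $\delta^2$ and a projection $P\in\mathcal A$ with
$$\|P\star P\|_r\ge(1-1/\delta)\|P\|_p\|P\|_q$$
for all exponents, while $D(P_{[p]},P_{[q]})^2\to4$ as $\delta\to\infty$.

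Thus index-independent stability fails for general subfactors, and the truncation at order $1/\delta$ is optimal.

**Theorem 3.**

(a) For densities $a,b$ and $0\le\alpha\le1$,
$$H(a\star b)\ge\alpha H(a)+(1-\alpha)H(b)+c\min\{\alpha,1-\alpha\}\,\Gamma(a^{1/2},b^{1/2}).$$

(b) For nonzero $x,y\ge0$ and $0<r,s,t\le1$ with $\frac1s+\frac1t=1+\frac1r$,
$$\|x\star y\|_r\ge\|x\|_s\|y\|_t\,\exp\Big(c\min\{\tfrac1s-1,\tfrac1t-1\}\,\Gamma(x_{[s]},y_{[t]})\Big).$$
In particular, Conjecture 3.1 of [HLW] holds.

(c) Replace $\Gamma$ by the squared distance to the set of pairs of $L^2$-normalized projections. Then (a), (b), and Theorem 1 for positive $x,y$ hold in every finite-dimensional FN algebra.

**Theorem 4.** Consider a unitarily categorifiable fusion ring with structure constants $N_{ij}^k$ and dimensions $d_i$. Let $S$ be a nonempty set of basis elements closed under duality, and put
$$T_S(k)=\frac{\sum_{i,j\in S}N_{ij}^kd_id_j}{d_k\sum_{i\in S}d_i^2}.$$
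If $|T_S(k)-1_S(k)|<1/9$ for all $k$, then $S$ spans a fusion subring. Infinitely many fusion rings satisfy all primary criteria but fail this test.

The main new tool is an identity in the 3-box space (Lemma 5). The idea of taking level sets of a convolution square comes from Fournier's argument for groups. The constant $c$ is not optimized.

## 2. Preliminaries

Fix a *scale* $m>0$ and set
$$\tau=\operatorname{Tr}/m,\qquad x\circ y=(x\star y)/m,\qquad \hat x=(\delta/m)\,\mathfrak F(x).$$
Here $\mathfrak F$ is the one-click rotation, directed so that $\widehat{x\circ y}=\hat x\hat y$. In Sections 2–5, norms refer to $\tau$.

The contragredient $\bar x=\mathfrak F^2x$ preserves $\tau$ and reverses both products. Put $x^\#=\bar x^*$. Then $(\mathcal A,\circ,\#)$ is a C\*-algebra isomorphic to $\mathscr P_{2,-}$, with trace
$$\hat\tau(x)=\operatorname{Tr}(xe_1)=(m/\delta^2)\operatorname{Tr}\hat x .$$
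We write $\|\cdot\|_{\hat p}$ for its norms, and speak of $\circ$-positive elements, $\circ$-projections, and so on. A *biprojection* is a nonzero projection $B$ that is a $\circ$-projection at scale $m=\operatorname{Tr}B$.

We use the following standard facts [Liu, JLW16].

**(F1)** $\tau(x^*y)=\hat\tau(x^\#\circ y)$, $\ x\circ1=1\circ x=\tau(x)1$, and $\hat\tau(xy)=\hat\tau(x)\hat\tau(y)$.

**(F2)** If $x,y\ge0$, then $x\circ y\ge0$. Inequality (1.1) holds for $\circ$ at every scale, and $\|x\|_{\hat\infty}\le\|x\|_1$.

**(F3)** The form $\Lambda(x,y,z)=\tau((x\circ y)\bar z)$ is cyclically invariant and satisfies $\Lambda(x,y,1)=\tau(x)\tau(y)$. It defines a positive functional on $\mathcal A^{\otimes3}$.

For the last assertion, $\Lambda(x,y,z)$ is a fixed positive multiple of $\Omega^*(x\otimes y\otimes z)\Omega$. Here $\Omega$ is the diagram pairing the points $(1,6),(2,3),(4,5)$. This is the diagram in Liu's proof of the Schur product theorem.

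**(F4)** If $u$ is a partial isometry, then $|u\circ v|^2\le\tau(uu^*)\,(|u|^2\circ|v|^2)$ for all $v$.

Indeed, $x\circ y=\mu(x\otimes y)\mu^*$, where $\mu$ is a multiple of the diagram capping the middle two of four strings. So $u\circ v=\mu(uu^*\otimes1)\cdot(u\otimes v)\mu^*$. The first factor has squared norm $\|uu^*\circ1\|_\infty=\tau(uu^*)$.

**Symmetries.** The map $x\mapsto x^*$ reverses the ordinary product and preserves $\circ$. The map $x\mapsto x^\#$ does the opposite. Both preserve all the norms.

Passing to the dual planar algebra at scale $\delta^2/m$ interchanges the two C\*-structures, up to order reversal. It does not change $\nu$, because rotation by $\pi$ is a trace-preserving anti-isomorphism $\mathscr P_{3,+}\to\mathscr P_{3,-}$.

So each statement has mirror and dual versions. For example, ordinary products of $\circ$-positive elements are $\circ$-positive, $\|xy\|_{\hat1}\le\|x\|_{\hat1}\|y\|_{\hat1}$, and $\|x\|_\infty\le\|x\|_{\hat1}$.

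For projections $P,P'$ we write $P^\perp=1-P$, and we often use
$$|\tau(P)-\tau(P')|\le\|P-P'\|_2^2. \tag{2.1}$$
All constants in $O(\cdot)$ are absolute.

## 3. Two estimates in the 3-box space

Give $\mathscr P_{3,+}$ the trace $\operatorname{tr}=\operatorname{Tr}/\delta$. Every nonzero projection then has trace at least $\nu$. Place $a\in\mathcal A$ on strings $1,2$ and $\hat b$ on strings $2,3$. In particular $\hat1=(\delta^2/m)e_2$.

For self-adjoint $a,a',b,b'$ with $\bar b=b$ and $\bar b'=b'$, we have
$$\operatorname{tr}(a\hat b)=\tau(a)\hat\tau(b),\qquad \hat b\,a\,\hat1=(a\circ b)\hat1, \tag{3.1}$$
$$\operatorname{Re}\operatorname{tr}(a\,\hat b\,a'\,\hat b')=\operatorname{Re}\tau\big((\bar a\circ a')\,bb'\big). \tag{3.2}$$

The first identity holds because 1-boxes are scalars. In the second, the cup of $e_2$ attaches both lower legs of $\hat b$ to the right legs of $a$, which forms a convolution. Both extend linearly to all $a$.

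In (3.2), draw the closed diagram on the sphere. String 1 joins the left legs of $a$ to those of $a'$, forming $\bar a*a'$. String 3 joins the two rotated boxes, forming the product of $b$ and $b'$. String 2 pairs the two resulting 2-boxes. The real part does not depend on the order of $b$ and $b'$.

For a nonzero projection $P=\bar P$, define $\beta(P)\ge0$ by
$$\beta(P)^2=1-\Lambda(P,P,P)/\tau(P)^2 .$$
This does not depend on the scale. Choose the scale with $\tau(P)=1$, and put $T=P\circ P$ and $\beta=\beta(P)$. Then $0\le T\le1$, $\bar T=T$ and $\tau(T)=1$. Hence
$$\tau(TP^\perp)=\tau((1-T)P)=\beta^2,\qquad \|T-P\|_2^2+\tau(T-T^2)=2\beta^2. \tag{3.3}$$
So $\beta=0$ exactly when $P$ is a biprojection.

**Lemma 5.** With this notation,
$$\beta^2\le\|P^\perp T\|_2^2+2\|P(1-T)\|_2^2+2\beta^3/\sqrt\nu .$$
In particular, $\beta^2\le2\|T-P\|_2^2+2\beta^3/\sqrt\nu$.

*Proof.* In $\mathscr P_{3,+}$ put
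$$\Pi=P\hat1P,\qquad X=P\,\widehat{P^\perp}\,P,\qquad W=P^\perp\hat PP .$$
Then $X$ is self-adjoint, $P\hat PP=\Pi-X$, and $\Pi$ is a projection by (3.1). Since $\hat P^2=\hat T$,
$$P\hat TP=(\Pi-X)^2+W^*W. \tag{3.4}$$
Note that $P\circ P^\perp=1-T$. By (3.2) and (3.3),
$$\operatorname{tr}(X^2)=\beta^2,\qquad \operatorname{tr}(W^*W)=\beta^2,\qquad \operatorname{tr}(X\hat T)=\|P^\perp T\|_2^2 .$$
By (3.1), $X\hat1=P(1-T)\hat1$. Therefore
$$\operatorname{tr}(X\Pi)=\beta^2,\qquad \operatorname{tr}(X^2\Pi)=\|P(1-T)\|_2^2 .$$
Multiply (3.4) by $X$ and take the trace:
$$\|P^\perp T\|_2^2=\beta^2-2\|P(1-T)\|_2^2+\operatorname{tr}\big(X(X^2+W^*W)\big).$$
The last term has modulus at most $2\beta^2\|X\|$. The top spectral projection of $|X|$ has trace at least $\nu$, so $\nu\|X\|^2\le\operatorname{tr}X^2=\beta^2$. This proves the first claim.

The second follows from $\|T-P\|_2^2=\|P^\perp T\|_2^2+\|P(1-T)\|_2^2$. ∎

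**Lemma 6.** Let $B$ be a biprojection with $\tau(B)=1$. Let $R\ne0$ be a projection with $R\circ B=R$ or $B\circ R=R$. Then $\tau(R)=1$ or $\tau(R)\ge1+\nu$.

*Proof.* By symmetry assume $R\circ B=R$. By (3.1), (3.2) and (F3),
$$\operatorname{tr}(R\hat BR\hat B)=\tau((R\circ B)R)=\tau(R)=\operatorname{tr}(R\hat B).$$
Hence $R^\perp\hat BR=0$, so $R\hat B$ is a projection of trace $\tau(R)$. By (3.1), it dominates $R\hat1R/\tau(R)$, which is a projection of trace one. The difference is either zero or has trace at least $\nu$. ∎

## 4. Approximate biprojections

**Proposition 7.** There is an absolute $c_1>0$ with the following property. If $P=\bar P$ is a projection with $\tau(P)=1$ and $\beta(P)^2\le c_1\nu$, then there is a biprojection $B$ with $\|P-B\|_2=O(\beta(P))$.

*Proof.* Keep the notation $T,\beta$.

**Step 1: a spectral gap.** We show that $\|T-T^2\|_\infty\le4\beta$.

The element $T=P^\#\circ P$ is $\circ$-positive, and hence so is $T^2$. Also $\hat\tau(T)=\hat\tau(T^2)=1$. So the $\circ$-positive square roots $G_1$ of $T$ and $G_2$ of $T^2$ are unit vectors in $L^2$.

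In the $\circ$-order we have $G_1\ge P$, since $G_1$ is the modulus of $P$. We also have $G_2\ge T^2$, since $\|T^2\|_{\hat\infty}\le\|T^2\|_1\le1$. Therefore
$$\hat\tau(G_1\circ G_2)\ge\hat\tau(G_1\circ T^2)\ge\hat\tau(P\circ T^2)=\tau(PT^2)\ge\tau(PT)^2\ge1-2\beta^2 .$$
Thus $\|G_1-G_2\|_2\le2\beta$, and
$$\|T-T^2\|_\infty\le\|G_1\circ G_1-G_2\circ G_2\|_{\hat1}\le4\beta .$$

**Step 2: a new projection.** Let $P'=1_{(2/3,1]}(T)$ and $h=P'-P$. Both are fixed by the contragredient. Since $|T-P'|\le3(T-T^2)$, Step 1 and (3.3) give
$$\|T-P'\|_\infty\le12\beta,\qquad\|T-P'\|_1\le6\beta^2,\qquad\|T-P'\|_2^2\le72\beta^3. \tag{4.1}$$
Write $T-P=P(T-P)+P^\perp(T-P)P+P^\perp TP^\perp$. Hölder's inequality and (3.3) then give $\|T-P\|_1=O(\beta)$. Hence
$$\|h\|_1=O(\beta),\qquad\|h\|_2=O(\beta),\qquad\tau(h)=\tau(P'-T)=O(\beta^2).$$

**Step 3: the defect decreases.** By (F2), $|\Lambda(x,h,h)|\le\|x\|_1\|h\|_2^2$. So $\Lambda(h,h,h)=O(\beta^3)$, and
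$$\Lambda(P,h,h)=\Lambda(T,h,h)+O(\beta^3)=\|P\circ h\|_2^2+O(\beta^3).$$
Expanding with cyclic invariance gives
$$\Lambda(P',P',P')\ge1-\beta^2+3\tau(Th)-O(\beta^3).$$
Divide by $\tau(P')^2=(1+\tau(h))^2$ and put $K=3T-2$. We get
$$\beta(P')^2\le\beta^2-\tau(Kh)+O(\beta^3).$$
By (4.1), $KP'\ge(1-36\beta)P'$ and $-KP'^\perp\ge(1-36\beta)P'^\perp$. Hence
$$\tau(Kh)=\tau(KP'P^\perp)-\tau(KP'^\perp P)\ge(1-36\beta)\|h\|_2^2 .$$
On the other hand, Lemma 5 and (4.1) give $\beta^2\le4\|h\|_2^2+O(\beta^3/\sqrt\nu)$. For $c_1$ small enough, it follows that
$$\beta(P')^2\le\tfrac34\beta^2+O(\beta^3/\sqrt\nu)\le\tfrac78\beta^2 .$$

**Step 4: iteration.** Repeat the construction, rescaling each time. We obtain projections $P_n$ with $\beta_n^2:=\beta(P_n)^2\le(7/8)^n\beta^2$.

Since $\operatorname{Tr}P_{n+1}/\operatorname{Tr}P_n=1+O(\beta_n^2)$, all the scales lie within a factor $2$ of the first. So $\|P_{n+1}-P_n\|_2=O(\beta_n)$ at the original scale. The sequence converges to a nonzero projection $B=\bar B$ with $\beta(B)=0$ and $\|P-B\|_2=O(\beta)$. ∎

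## 5. Approximate extremal pairs

Call $w$ *flat* at a given scale if $\|w\|_2=1$ and $w$ is a partial isometry for both C\*-structures. All the norms $\|w\|_p$ and $\|w\|_{\hat p}$ then equal $1$. Conversely,
$$\|w\|_2=1,\quad\|w\|_1\le1,\quad\|w\|_{\hat1}\le1\quad\Longrightarrow\quad w\text{ is flat}. \tag{5.1}$$
Indeed, equality must hold in $1\le\|w\|_1\|w\|_\infty\le\|w\|_1\|w\|_{\hat1}\le1$ and in the dual chain.

By (5.1) and Young's inequality, if $w$ is flat, then so are $w^*w$ and $w^\#\circ w$. Similarly, if $u,v$ are flat and $u^\#\circ u=v\circ v^\#$, then $u\circ v$ is flat. Such a pair $(u,v)$ therefore gives equality in (1.1) for all exponents.

In this section we assume $\varepsilon^2\le c_0\nu$, where $c_0$ is small in terms of the constants implicit in the hypotheses. Each result is used a bounded number of times, so all final constants are absolute.

**Lemma 8.** Let $Q$ be a flat $\circ$-projection. Let $v$ be a partial isometry with
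$$\|v\|_2^2=1+O(\varepsilon^2),\qquad \|Q\circ v-v\|_2=O(\varepsilon).$$
Then there is a flat $v'$ with $v'\circ v'^\#=Q$ and $\|v'-v\|_2=O(\varepsilon)$.

*Proof.* The projection $B=Q^*Q$ is flat and $\circ$-positive. Hence it is a biprojection with $\tau(B)=1$.

The map $E(a)=B\circ a$ is an orthogonal projection on $L^2$. It is also positive, unital and trace-preserving. If $a=a^*$ is fixed by $E$, then $E(a^2)\ge a^2$ by Kadison's inequality, and comparing traces gives equality. So the self-adjoint fixed points form a Jordan algebra and are closed under functional calculus.

Let $R=v^*v$. By (F4), $|Q\circ v|^2\le E(R)$. Thus
$$\|E(R)\|_2^2=\tau(RE(R))\ge\|Q\circ v\|_2^2-\|(Q\circ v-v)R^\perp\|_2^2\ge\tau(R)-O(\varepsilon^2).$$
The last step uses Pythagoras for the orthogonal projection $a\mapsto Q\circ a$. Hence $\|R-E(R)\|_2=O(\varepsilon)$.

The projection $R'=1_{(1/2,1]}(E(R))$ is fixed by $E$, and it is a projection nearest to $E(R)$ in $L^2$. So $\|R-R'\|_2=O(\varepsilon)$. By (2.1), $\tau(R')=1+O(\varepsilon^2)$. Lemma 6 now forces $\tau(R')=1$.

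Put $w=Q\circ(vR')$. Then $\|w-v\|_2=O(\varepsilon)$. By (F4), $|w|^2\le B\circ R'=R'$, so $w=wR'$. Also $w=Q\circ w$. Hölder's inequality in each structure gives $\|w\|_1\le\|w\|_2$ and $\|w\|_{\hat1}\le\|w\|_2$.

By (5.1), $v'=w/\|w\|_2$ is flat. The $\circ$-projection $v'\circ v'^\#$ lies under $Q$ and has the same trace $\hat\tau$, so it equals $Q$. ∎

**Proposition 9.** Let $u,v$ be partial isometries such that, at scale $m$,
$$\|u\|_2=1,\qquad\|v\|_2^2=1+O(\varepsilon^2),\qquad\|u\circ v\|_2^2\ge1-O(\varepsilon^2).$$
Then at some scale $m'=m(1+O(\varepsilon^2))$ there are flat $u',v'$ with
$$u'^\#\circ u'=v'\circ v'^\#,\qquad \|u-u'\|_2+\|v-v'\|_2=O(\varepsilon).$$

*Proof.* Put $k=u^\#\circ u$. By (F2), $k$ and $v\circ v^\#$ have $L^2$-norm at most $1+O(\varepsilon^2)$. Their inner product is $\|u\circ v\|_2^2$. Therefore
$$\|u^\#\circ u-v\circ v^\#\|_2=O(\varepsilon),\qquad\|u\|_{\hat4}^4=1+O(\varepsilon^2),\qquad\|v\|_{\hat4}^4=1+O(\varepsilon^2). \tag{5.2}$$

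**Step 1: a biprojection.** Let $P=u^*u$ and $T=\bar P\circ P$. Then $0\le T\le1$, $\bar T=T$, $T$ is $\circ$-positive, and $\tau(T)=\hat\tau(T)=1$.

By (F4), $|k|^2\le T$. Since $\|k\|_1\le1$, Hölder's inequality gives
$$\tau(T^2)\ge\|k\|_4^4\ge\|k\|_2^6\ge1-O(\varepsilon^2).$$
Hence $P_0=1_{(1/2,1]}(T)$ satisfies $\|T-P_0\|_1\le2\tau(T-T^2)=O(\varepsilon^2)$. By Cauchy–Schwarz,
$$\Lambda(T,T,T)=\hat\tau(T\circ T\circ T)\ge\hat\tau(T\circ T)^2=\tau(T^2)^2\ge1-O(\varepsilon^2).$$
Using $|\Lambda(x,y,z)|\le\|x\|_1\|y\|_1\|z\|_\infty$ and cyclic invariance, replace each $T$ by $P_0$. This gives $\beta(P_0)=O(\varepsilon)$.

Proposition 7 provides a biprojection $B$ with $\|B-P_0\|_2=O(\varepsilon)$. Then $\tau(B)$, $\tau(P_0B)$ and $\tau(TB)$ all equal $1+O(\varepsilon^2)$. By (F3),
$$\tau((P\circ B)P)=\tau(TB)=1+O(\varepsilon^2). \tag{5.3}$$
Pass to the scale $m'=\operatorname{Tr}B$. This multiplies $\tau$ and $\circ$ by $1+O(\varepsilon^2)$, so (5.2) and (5.3) persist.

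**Step 2: correcting the support of $u$.** The map $a\mapsto a\circ B$ is now an orthogonal projection. So (5.3) gives $\|P\circ B-P\|_2=O(\varepsilon)$. The mirror version of Lemma 8 gives a flat $w$ with $\|w-P\|_2=O(\varepsilon)$. Then $P'=w^*w$ is a flat projection with $\|P'-P\|_2=O(\varepsilon)$.

**Step 3: correcting $u$.** By (F2), $\|u\|_{\hat\infty}\le1+O(\varepsilon^2)$. Divide $u$ by $\max\{1,\|u\|_{\hat\infty}\}$, and round each $\circ$-singular value $s$ to a nearest $\tilde s\in\{0,1\}$. For $s\in[0,1]$,
$$(s-\tilde s)^2\le|s^2-\tilde s|\le4(s^2-s^4).$$
By (5.2), the result is a $\circ$-partial isometry $\tilde u$ with $\|\tilde u-u\|_2=O(\varepsilon)$ and $\|\tilde u\|_2^2=1+O(\varepsilon^2)$. Construct $\tilde v$ from $v$ in the same way.

Since $uP=u$, we have $\|\tilde uP'-\tilde u\|_2=O(\varepsilon)$. The dual version of Lemma 8, applied to $P'$ and $\tilde u$, gives a flat $u'$ with $\|u'-u\|_2=O(\varepsilon)$.

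**Step 4: correcting $v$.** The element $Q=u'^\#\circ u'$ is a flat $\circ$-projection. All of $u,u',v,\tilde v$ are bounded in $\|\cdot\|_{\hat\infty}$, so (5.2) gives $\|Q-\tilde v\circ\tilde v^\#\|_2=O(\varepsilon)$. Hence $\|Q\circ v-v\|_2=O(\varepsilon)$, and Lemma 8 provides $v'$. ∎

## 6. Proof of Theorem 1

Start at scale $m=1$. Put $(\theta_1,\theta_2,\theta_3)=(1-\frac1p,1-\frac1q,\frac1r)$, so that $\sum\theta_i=1$. Normalize $\|x\|_p=\|y\|_q=1$ and write
$$\|x\star y\|_r=1-\theta\varepsilon^2 .$$
It suffices to prove $D(x_{[p]},y_{[q]})=O(\varepsilon)$ when $\varepsilon^2\le c_0\nu$.

By duality there is a $z$ with $\|z\|_{r/(r-1)}=1$ and $\Lambda(x,y,z)=1-\theta\varepsilon^2$. Write $x,y,z$ as $U_ia_i^{1-\theta_i}$ for $i=1,2,3$, with $U_i$ unitary and $a_i$ a density. Then $x_{[p]}=U_1a_1^{1/2}$ and $y_{[q]}=U_2a_2^{1/2}$.

Let $\Omega$ be the GNS vector of the positive functional $\Lambda$ on $\mathcal A^{\otimes3}$. An operator with index $i$ acts in the $i$-th factor. By (F3), the restriction of $\Lambda$ to any two factors is $\operatorname{Tr}\otimes\operatorname{Tr}$.

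**Step 1: near-equality in the AM–GM inequality.** Consider the commuting positive operators
$$s_1=(a_2a_3)^{1/2},\qquad s_2=(a_1a_3)^{1/2},\qquad s_3=(a_1a_2)^{1/2}.$$
They satisfy $\|s_i\Omega\|=1$. Put
$$\zeta=\prod_i s_i^{\theta_i}\,\Omega=\prod_i a_i^{(1-\theta_i)/2}\,\Omega .$$
Define $\zeta'$ in the same way from $a_i'=U_ia_iU_i^*$. With $U=U_1\otimes U_2\otimes U_3$,
$$\langle U\zeta,\zeta'\rangle=\Lambda(x,y,z)=1-\theta\varepsilon^2 .$$
For nonnegative numbers $s_i$ we use the variance refinement of AM–GM (cf. [Ald]):
$$\sum\theta_is_i^2-\prod s_i^{2\theta_i}\ge\sum\theta_is_i^2-\Big(\sum\theta_is_i\Big)^2\ge\frac\theta2\big(\max s_i-\min s_i\big)^2 .$$
By joint functional calculus, this first gives $\|\zeta\|,\|\zeta'\|\le1$. Hence $\|\zeta\|^2\ge1-2\theta\varepsilon^2$ and $\|U\zeta-\zeta'\|=O(\varepsilon)$. The same inequality then gives
$$\|(s_i-s_j)\Omega\|\le2\varepsilon,\qquad\|\zeta-s_i\Omega\|\le2\varepsilon . \tag{6.1}$$
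These estimates also hold for the primed objects.

**Step 2: the densities are nearly multiples of projections.** On $[0,\infty)$ use the metric $\rho(s,t)=\min\{1,|\log(s/t)|\}$, with $\rho(0,t)=1$ for $t>0$. It satisfies
$$s\,\rho(s,t)^2\le C(\sqrt s-\sqrt t)^2$$
for an absolute constant $C$. Therefore
$$a_1a_2\,\rho(a_1,a_2)^2\le2a_1a_2\big(\rho(a_1,a_3)^2+\rho(a_2,a_3)^2\big)\le2C\big((s_3-s_1)^2+(s_3-s_2)^2\big).$$
Let $\mu_i$ be the probability measure $f\mapsto\operatorname{Tr}(a_if(a_i))$ on $(0,\infty)$. Apply $\Lambda$, use (6.1), and permute the indices. We obtain
$$\iint\rho^2\,d\mu_i\,d\mu_j=O(\varepsilon^2)\qquad(i\ne j).$$
Averaging over $\mu_3$ gives a $\lambda>0$ with $\int\rho(\cdot,\lambda)^2d\mu_i=O(\varepsilon^2)$ for $i=1,2$. The triangle inequality gives the same for $i=3$. So the projections $P_i=1_{(\lambda/2,2\lambda)}(a_i)$ satisfy
$$\|a_i^{1/2}-\lambda^{1/2}P_i\|_2=O(\varepsilon). \tag{6.2}$$
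In particular, $t_i:=\lambda\operatorname{Tr}P_i=1+O(\varepsilon)$.

**Step 3: reduction to partial isometries.** By (6.1) and (6.2), each vector $\lambda P_iP_j\Omega$ with $i\ne j$ is within $O(\varepsilon)$ of $\zeta$. Put $\omega=\lambda P_1P_2P_3\Omega$. Since
$$\omega-\lambda P_1P_3\Omega=P_3(\lambda P_1P_2\Omega-\lambda P_1P_3\Omega),$$
the vector $\omega$ is also within $O(\varepsilon)$ of $\zeta$. Pythagoras now gives
$$\|\omega\|^2=t_it_j-O(\varepsilon^2)\qquad(i\ne j).$$
Hence $t_i/t_1=1+O(\varepsilon^2)$.

The same reasoning applies to $\omega'$, defined with $P_i'=U_iP_iU_i^*$ and the same $\lambda$. Thus $\|U\omega-\omega'\|=O(\varepsilon)$. For the partial isometries $u_i=U_iP_i$, we get
$$\lambda^2\operatorname{Re}\Lambda(u_1,u_2,u_3)=\operatorname{Re}\langle U\omega,\omega'\rangle=t_1^2+O(\varepsilon^2).$$

Pass to the scale $m=\operatorname{Tr}P_1=t_1/\lambda$, which divides $\Lambda$ by $m^2$. At this scale $\|u_1\|_2=1$, $\|u_i\|_2^2=1+O(\varepsilon^2)$, and $\operatorname{Re}\Lambda(u_1,u_2,u_3)\ge1-O(\varepsilon^2)$. Therefore $\|u_1\circ u_2\|_2^2\ge1-O(\varepsilon^2)$.

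Proposition 9 gives $u',v'$ and $m'$. The pair $(u'/\sqrt{m'},v'/\sqrt{m'})$ lies in $\mathcal E$. Since $\lambda m'=1+O(\varepsilon)$, (6.2) shows that this pair is within $O(\varepsilon)$ of $(x_{[p]},y_{[q]})$ in $L^2(\operatorname{Tr})$. ∎

## 7. Proof of Theorem 3

We work at scale $1$.

**(a)** By continuity, assume $0<\alpha<1$. As in [HLW], we differentiate at $p=q=r=1$. Take
$$1/p=1-\alpha\sigma,\qquad 1/q=1-(1-\alpha)\sigma,\qquad 1/r=1-\sigma .$$
For small $\sigma>0$ we have $\theta=\sigma\min\{\alpha,1-\alpha\}$. For any density $f$,
$$\log\|f\|_{1/(1-\sigma)}=-\sigma H(f)+o(\sigma).$$
Apply Theorem 1 to $a,b$, take logarithms, divide by $\sigma$, and let $\sigma\downarrow0$. Since $\Gamma$ is continuous, (a) follows.

**(b)** Put $\sigma_1=\frac1s-1$, $\sigma_2=\frac1t-1$ and $\sigma=\sigma_1+\sigma_2=\frac1r-1$. The case $\sigma=0$ is trivial. Normalize so that $x=a^{1+\sigma_1}$ and $y=b^{1+\sigma_2}$ for densities $a,b$.

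Let $f=x\star y$ and $g=f^r/\operatorname{Tr}f^r$. Taking inverses on the support, we have $\|f\|_r=\operatorname{Tr}(fg^{-\sigma})$.

Write spectral decompositions $a=\sum\lambda_iE_i$, $b=\sum\mu_jF_j$ and $g=\sum\gamma_kG_k$ over the nonzero eigenvalues. Each $E_i\star F_j$ is positive and dominated by a multiple of $f$. So
$$\pi_{ijk}=\lambda_i\mu_j\operatorname{Tr}\big((E_i\star F_j)G_k\big)$$
is a probability distribution. Its marginals are $\lambda_i\operatorname{Tr}E_i$, $\ \mu_j\operatorname{Tr}F_j$ and $\operatorname{Tr}((a\star b)G_k)$.

Jensen's inequality and the nonnegativity of relative entropy give
$$\begin{aligned}
\log\|f\|_r&=\log\sum\pi_{ijk}\,\lambda_i^{\sigma_1}\mu_j^{\sigma_2}\gamma_k^{-\sigma}\\
&\ge-\sigma_1H(a)-\sigma_2H(b)-\sigma\operatorname{Tr}((a\star b)\log g)\\
&\ge\sigma H(a\star b)-\sigma_1H(a)-\sigma_2H(b).
\end{aligned}$$
Now apply (a) with $\alpha=\sigma_1/\sigma$.

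**(c)** In an FN algebra, use $\Lambda(x,y,z)=\tau((x*y)z)$. By the Haar property and Frobenius reciprocity, its restriction to any two factors is $\tau\otimes\tau$.

For positive $x,y$ we may take $z\ge0$ and $U_i=1$. Positivity of convolution makes $\Lambda$ positive on the commutative algebra $C^*(1,a_1)\otimes C^*(1,a_2)\otimes C^*(1,a_3)$. Steps 1 and 2 of Section 6 use nothing more.

So (6.2) holds, which gives the asserted version of Theorem 1. The proofs of (a) and (b) then apply unchanged. ∎

## 8. Proof of Theorem 2

**(a)** Take $y=1$ and $x=1+th$, where $h=h^*\ne0$ and $\operatorname{Tr}h=0$. Since $x\star1=\delta^2\,1$, the deficit in (1.1) is $O(t^2)$ as $t\to0$. Here constants may depend on the data.

On the other hand, $x_{[p]}=\delta^{-1}(1+\frac p2th)+O(t^2)$. Normalized partial isometries near $\delta^{-1}1$ are $\delta^{-1}$ times unitaries. Since $h$ is self-adjoint, $D$ is bounded below by a positive multiple of $|t|$.

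**(b)** Take the planar algebra generated by the Jones–Wenzl idempotent $f^{(2)}$ in the Temperley–Lieb category with loop value $\sqrt{\delta+1}\ge2$. It is an irreducible subfactor planar algebra of index $\delta^2$. Its 2-box space has minimal projections $p_0=e_1,p_2,p_4$, with traces $1,\ \delta,\ \delta^2-\delta-1$.

The "$I=H$" relation of this $SO(3)_q$ category [MPS] reads
$$\mathfrak F(p_2)=p_2-\frac{1-\delta p_0}{\delta-1}.$$
So the three characters of $(\mathcal A,\star)$ take the following values on $p_2$:
$$\delta,\qquad \kappa_1=\frac{\delta(\delta-2)}{\delta-1},\qquad \kappa_2=-\frac{\delta}{\delta-1}.$$
On the element $1$ they take the values $\delta^2,0,0$. Hence
$$(p_2-\kappa_1p_0)\star(p_2-\kappa_2p_0)=\frac{\delta}{(\delta-1)^2}\,1 .$$

Let $P=p_0+p_2$. The coefficient of $p_4$ in $P\star P$ is $\delta/(\delta-1)^2$. By (3.3),
$$0<\beta(P)^2=\frac{\delta(\delta^2-\delta-1)}{(\delta^2-1)^2}\le\frac1\delta .$$
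At the scale $\tau(P)=1$, Hölder's inequality gives $\|P\circ P\|_r\ge1-\beta(P)^2$. The ratio of the two sides of (1.1) does not depend on the scale, so the claimed lower bound follows.

Every biprojection dominates $p_0$, and $P$ is not a biprojection. So the trace of a biprojection lies in $\{1,\delta^2-\delta,\delta^2\}$. By [JLW19], each member of a pair in $\mathcal E$ is a normalized partial isometry whose support has one of these traces.

Since $\operatorname{Tr}P=\delta+1$, the inner product of such an element with $P/\|P\|_2$ is $O(\delta^{-1/2})$. Therefore $D^2\to4$. ∎

## 9. Proof of Theorem 4

**The criterion.** The quantum double of a unitary categorification is an irreducible subfactor planar algebra with $\nu=1$. Its 2-box space is commutative, and $(\mathcal A,\star)$ is the complexified fusion ring. For the basis $\{x_i\}$, the minimal projections are $d_ix_i$, of trace $d_i^2$ [LPW].

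Put $P=\sum_{i\in S}d_ix_i$. Then the element $T$ of Section 3 is the function $T_S$. Let $\eta=\|T-P\|_\infty$. By commutativity and (3.3),
$$\beta^2\le\eta,\qquad\|P^\perp T\|_2^2\le\eta\beta^2,\qquad\|P(1-T)\|_2^2\le\eta\beta^2 .$$
Lemma 5 gives $\beta^2\le(3\eta+2\sqrt\eta)\beta^2$. If $\eta<1/9$, this forces $\beta=0$. Then $S$ is closed under products, so it spans a fusion subring.

**The examples.** For an integer $l\ge1$, consider the commutative ring with self-dual basis $1,X,Y$ and
$$X^2=1+(l-1)X+Y,\qquad XY=X+lY,\qquad Y^2=1+lX+lY.$$
Direct expansion verifies associativity and Frobenius reciprocity, so this is a fusion ring.

As $l\to\infty$, the fusion matrices $M_X/l$ and $M_Y/l$ tend to $\operatorname{diag}(0,1,1)$ and $0\oplus\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. The second limit has simple spectrum. The common eigenvectors of $M_X$ and $M_Y$ are the mutually orthogonal vectors $(1,\chi(X),\chi(Y))$, where $\chi$ runs over the characters. With $\varphi$ the golden ratio, the values of the characters on $(X,Y)$ therefore satisfy
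$$\chi_0=d\sim l\,(1,\varphi),\qquad\chi_1\sim l\,(1,-\varphi^{-1}),\qquad\chi_2\to(0,0).$$

Take $S=\{1,X\}$. Then $T_S(1)=1$, and
$$1-T_S(X)=\frac{d_Y}{1+d_X^2}\to0,\qquad 0<T_S(Y)\le\frac1{d_Y}\to0 .$$
Since $S$ does not span a subring, the ring fails our test for all large $l$.

By [HLPW], all primary criteria hold if and only if $\sum_id_i^{-1}M_i^{\otimes3}\ge0$. The eigenvalues of this matrix are
$$K_{abc}=\sum_i\chi_a(i)\chi_b(i)\chi_c(i)/d_i .$$
Orthogonality gives $K_{0bc}\ge0$. The asymptotics above give
$$K_{111}\sim(1-\varphi^{-4})\,l^2,\qquad K_{122}\to1,\qquad K_{222}\to1 .$$

It remains to check $K_{112}$. The first fusion rule gives $(l-1)\chi_2(X)\to-1$. The second then gives $\chi_2(Y)=\chi_2(X)/(\chi_2(X)-l)>0$ for large $l$.

Put $f_i=\chi_1(i)/d_i$, so that $f_1=1$, $f_X\to1$ and $f_Y\to-\varphi^{-2}$. Since $\chi_2$ is orthogonal to $\chi_0$ and $\chi_1$,
$$K_{112}=\sum_id_i\chi_2(i)(f_i-1)(f_i-f_X)=d_Y\chi_2(Y)(f_Y-1)(f_Y-f_X)>0$$
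for large $l$. So all primary criteria hold for large $l$. ∎

These rank-three rings are also excluded by Ostrik's classification [Ost]. Their role here is to show that Theorem 4, which applies in every rank, does not follow from the criteria of [HLW] and [HLPW].
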